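\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Bogoliubov spectrum of an elongated condensate: a reduction to one dimension that is uniform in the number of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The axisymmetric Bogoliubov frequencies $\omega_j$ of a repulsive condensate in a cigar-shaped harmonic trap are studied directly from the three-dimensional (3D) Gross-Pitaevskii (GP) equation. We prove that the line density and its static response determine every $\omega_j^{-2}$ to within $\omega_\perp^{-2}$, for any number of atoms. We deduce that one-dimensional (1D) hydrodynamics is asymptotically exact throughout the 1D to 3D crossover. We also prove that the effective 1D-GP equation with the exact transverse equation of state reproduces the spectrum as $\omega_z/\omega_\perp\to0$, uniformly from the ideal gas to the Thomas-Fermi regime. For the equation of Mu\~noz Mateo and Delgado we show that all frequencies are analytic in the atom number and that the breathing frequency always exceeds $\sqrt{5/2}\,\omega_z$. The kink and the breakdown at large atom number found in earlier numerical work are therefore not properties of this equation.
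\end{abstract}

\section{Introduction}

Collective modes have served as a precise probe of trapped Bose-Einstein condensates since the first experiments \cite{jin}. In an elongated trap, where the aspect ratio $\lambda=\omega_z/\omega_\perp$ is small, they also reveal the dimensionality of the gas. As the atom number $N$ grows, the cloud passes from a 1D ideal gas through a 1D mean-field gas to a 3D Thomas-Fermi (TF) cigar. The second crossover is governed by $\chi=N\lambda a_s/a_\perp$, where $a_s>0$ is the scattering length and $a_\perp=\sqrt{\hbar/m\omega_\perp}$.

All three regimes are described by the 3D-GP equation
\begin{equation}\label{gp}
i\hbar\partial_t\psi=\Big[-\frac{\hbar^2}{2m}\nabla^2+\frac m2(\omega_\perp^2r^2+\omega_z^2z^2)+g|\psi|^2\Big]\psi ,
\end{equation}
with $g=4\pi\hbar^2a_s/m$ and $\int|\psi|^2=N$. It is commonly replaced by an effective 1D-GP equation \cite{jackson,salasnich,md1,md2},
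\begin{equation}\label{eff}
i\hbar\partial_t\phi=\Big[-\frac{\hbar^2}{2m}\partial_z^2+\frac m2\omega_z^2z^2+\mu_\perp(|\phi|^2)\Big]\phi .
\end{equation}
Here $\mu_\perp(\rho)$ is the chemical potential, measured from $\hbar\omega_\perp$, of a uniform cylinder of line density $\rho$. One may use the exact function, or the approximation $\mu_\perp=\hbar\omega_\perp(\sqrt{1+4a_s\rho}-1)$ of Mu\~noz Mateo and Delgado (MD).

The hydrodynamic spectra at the two ends of the crossover are known \cite{stringari,homa,kp}. In between, the breathing mode has been obtained from a sum rule, which is an upper bound \cite{ms,md2}, and from 1D hydrodynamics, whose validity was assumed \cite{flc}. Yang, Henning and Benedict \cite{yhb} computed the Bogoliubov spectrum of the MD equation numerically in all three regimes. They reported a kink between the low and high density domains, and a critical $\chi$ beyond which the equation fails.

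The rigorous results known to us do not reach the crossover. Proofs of dimension reduction require the interaction energy to be small compared with $\hbar\omega_\perp$ \cite{benabdallah,bao}. Gallo and Pelinovsky \cite{gallo} proved convergence to the hydrodynamic frequencies, with a rate, for a 1D model in which the ground state is replaced by its TF profile.

In this work we control the spectrum of equation (\ref{gp}) itself. Let $0<\lambda\le1$, and let $\omega_1\le\omega_2\le\dots$ be its positive axisymmetric Bogoliubov frequencies. Our first result is that, for all $N$, $\lambda$ and $j$,
\begin{equation}\label{R1}
0\le\frac1{\omega_j^2}-\frac1{\nu_j^2}\le\frac1{\omega_\perp^2}.
\end{equation}
The $\nu_j$ are the frequencies of a 1D problem, equation (\ref{axial}), which contains only the line density and its static response to axial potentials.

Next, let $\Omega_j(\chi)$ be the 1D hydrodynamic frequencies for the exact $\mu_\perp$. Let $M\hbar\omega_z$ be the chemical potential in the local density approximation (LDA), measured from $\hbar\omega_\perp$. Then
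\begin{equation}\label{R2}
-\eta(M)\le\frac{\omega_z^2}{\omega_j^2}-\frac{\omega_z^2}{\Omega_j^2}\le\lambda^2+\eta(M),\qquad\lim_{M\to\infty}\eta(M)=0,
\end{equation}
where $\eta$ does not depend on $j$, $\chi$ or $\lambda$. Finally, the frequencies $\omega_j^{\rm eff}$ of equation (\ref{eff}) with the exact $\mu_\perp$ satisfy
\begin{equation}\label{R3}
\lim_{\lambda\to0}\ \sup_{N>0}\ \sup_{j\ge1}\left|\frac{\omega_z^2}{\omega_j^2}-\frac{\omega_z^2}{(\omega_j^{\rm eff})^2}\right|=0 .
\end{equation}

Sec.~\ref{s2} establishes the convexity properties of the ground state on which the proofs rest. In Sec.~\ref{s3} we rewrite the Bogoliubov energy as a sum of positive terms and obtain (\ref{R1}). Sec.~\ref{s4} proves (\ref{R2}) and (\ref{R3}) and the smoothness of the spectrum. Explicit consequences are given in Sec.~\ref{s5}.

From now on $\hbar=m=\omega_z=1$, and $a$ is the scattering length in these units. Thus $g=4\pi a$, $\omega_\perp=1/\lambda$ and $\chi=Na\sqrt\lambda$. Subscripts $i,k,l$ denote derivatives with respect to $x_1,x_2,x_3=z$, and are summed when repeated.

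\section{Ground state properties}\label{s2}

Let $n=\varphi^2=e^{-W}$ be the ground state density of (\ref{gp}), $\rho(z)=\int n\,d^2r$ its line density and $V$ the trap potential. Put $f=gn$ and $c^2=n\,df/dn$. For equation (\ref{eff}) we use the same symbols, with $n=\rho$, $V=z^2/2$ and $f=\mu_\perp(\rho)$. Define
\begin{equation}
\cL=-\nabla^2+\nabla W\cdot\nabla,\qquad B=\tfrac14\cL+c^2,\qquad Q[h]=\int n\big(\tfrac14|\nabla h|^2+c^2h^2\big).
\end{equation}
Both operators are self-adjoint with weight $n$, and $Q$ is the quadratic form of $B$. The stationary equation is $\frac18|\nabla W|^2-\frac14\nabla^2W=V+f-{\rm const}$. Its first and second derivatives are
\begin{equation}\label{dW}
BW_i=V_i,\qquad\tfrac14(\cL W_{ik}+W_{il}W_{lk})=V_{ik}+f_{ik}.
\end{equation}

For a smooth convex trap the 3D-GP ground state is smooth, positive and log-concave (\cite{lsy}, Theorem 2.1 and Proposition 2.2). Thus $W$ is convex, and the marginal $\rho$ is also log-concave \cite{prekopa}. By symmetry $W_i\ge0$ for $x_i>0$, and the maximum principle applied to (\ref{dW}) makes this strict. If $v$ vanishes on the plane $x_i=0$, we obtain
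\begin{equation}\label{hardy}
Q[v]\ge\int n\,\frac{V_i}{W_i}\,v^2\qquad\text{(no sum over $i$)}.
\end{equation}
Indeed, for $v$ supported away from the plane the difference of the two sides is $\frac14\int nW_i^2|\nabla(v/W_i)|^2$. The general case follows by approximation.

The second property concerns the static response. Let $E[n]$ be the energy, with the radial zero-point energy subtracted. For a bounded function $v(z)$ put
\begin{equation}
F[v]=\max_{n\ge0}\Big(\int vn-E[n]\Big).
\end{equation}
The ground state is the maximizer for a constant $v=\mu$. Since $B>0$, the maximizer for $v=\mu+tu$ depends smoothly on $t$ as long as it is nonzero. It obeys $\partial_tn=nh$ with $Bh=u$, where $n$ and $B$ are evaluated at $t$. Differentiation in $t$ gives
\begin{equation}\label{F12}
\dot F=\int nu,\qquad\ddot F=\int n\,uB^{-1}u\equiv G[u],
\end{equation}
\begin{equation}\label{F3}
\dddot F=\frac32\int nh^2(u-c^2h)-\int n^3h^3\frac{d^2f}{dn^2}
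=\frac34\int nh|\nabla h|^2-\int n^3h^3\frac{d^2f}{dn^2}.
\end{equation}
The last step uses $u-c^2h=\cL h/4$. The integrals converge because $\varphi h$ is bounded and square integrable, and the integration by parts is justified by truncating $h$ at large values.

The operator $B^{-1}$ preserves positivity, so $u\ge0$ implies $h\ge0$. Hence, if $f$ is concave, \emph{$\dot F$ is convex in $t$ for every $u\ge0$}. This plays the role of the Griffiths-Hurst-Sherman inequality in magnetism \cite{ghs}. Positivity of $B^{-1}$ also gives
\begin{equation}\label{sup}
G[u]\le\|u\|_\infty^2\,G[1].
\end{equation}

The exact equation of state is $a\rho=P'(\lambda\mu_\perp)$, where
\begin{equation}
P(s)=\max_{n\ge0}\int\Big[\Big(1+s-\frac{r^2}2\Big)n-\frac{|\nabla n|^2}{8n}-2\pi n^2\Big]d^2r .
\end{equation}
This function vanishes for $s\le0$ and is analytic on $[0,\infty)$ by the implicit function theorem. Second-order perturbation theory gives the known expansion $s=2a\rho-6\ln(4/3)(a\rho)^2+\dots$ \cite{muryshev}, that is,
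\begin{equation}\label{beta}
P'(s)=\tfrac12s\,[1+\beta s+O(s^2)],\qquad\beta=\tfrac32\ln\tfrac43 .
\end{equation}
Equation (\ref{F3}), applied to this transverse problem with $u=1$, shows that $P'$ is convex. Equivalently, $\mu_\perp$ is concave.

The LDA omits the axial kinetic energy. It gives $F_0[v]=(a\lambda)^{-1}\int P(\lambda v-\lambda z^2/2)\,dz$, with a particle number $N_0[v]$. For both (\ref{gp}) and (\ref{eff}),
\begin{equation}\label{lda}
F_0[v]-\big(\tfrac12+\|v'\|_\infty\big)N_0[v]\le F[v]\le F_0[v].
\end{equation}
The upper bound is immediate. For the lower bound, convolve the LDA density in $z$ with a Gaussian of variance $1/2$. The radial kinetic energy and the interaction energy are convex in $n$ and do not increase. By the same convexity, the axial kinetic energy is at most that of the Gaussian, $1/4$ per particle. The trap costs a further $1/4$ per particle, and $v$ costs at most $\|v'\|_\infty$.

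The same argument in the two radial directions gives $s^3/12\le P(s)\le(1+s)^3/12$. By convexity $P'\sim s^2/4$ at large $s$. Together with (\ref{beta}), this shows that for some constant $D$
\begin{equation}\label{doubling}
2P'(s)\le P'(2s)\le DP'(s).
\end{equation}
In Sec.~\ref{s42} we show, from the 3D equation alone, that $P'$ is also log-concave. The MD function $P'=s(2+s)/4$ and the function $P'=s/2$ of the cubic 1D-GP equation have all these properties, with their own values of $\beta$. Statements about (\ref{eff}) apply to all three cases unless one is specified.

Log-concavity of $P'$ means $dc^2/d\rho\ge0$. For equation (\ref{eff}), the second relation in (\ref{dW}) then reads
\begin{equation}
\big[\tfrac14\partial_z(-\partial_z+W')+c^2\big]W''=1+\rho\,\frac{dc^2}{d\rho}\,W'^2>0 .
\end{equation}
The factor $-\partial_z+W'$ is the adjoint of $\partial_z$ and has no normalizable zero mode. The operator in brackets is therefore a strictly positive Sturm-Liouville operator, and its Green function is positive. The derivatives of $W$ grow at most polynomially in the Gaussian tail, so $W''$ lies in its domain. Hence $W''>0$, and (\ref{hardy}) holds for (\ref{eff}) as well.

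\section{Bogoliubov-de Gennes equations}\label{s3}

For a density fluctuation $nh$ and a phase fluctuation $u$, the linearized equations are $\partial_th=\cL u$ and $\partial_tu=-Bh$. The normal modes satisfy
\begin{equation}\label{bdg}
\cL u=\omega h,\qquad Bh=\omega u .
\end{equation}
We work with axisymmetric functions modulo constants, with the norm $\|u\|^2=\int n|\nabla u|^2$. The $\omega_j^2$ are the eigenvalues of the operator $T$ whose quadratic form is $q[u]=Q[\cL u]$. Its compact inverse has the form
\begin{equation}\label{C}
C[u]=\sup_{\int nh=0}\frac{(\int nuh)^2}{Q[h]}=\min_{\alpha\in\mathbb R}G[u-\alpha],
\end{equation}
which is the static response at fixed $N$. We define $\nu_1^{-2}\ge\nu_2^{-2}\ge\dots$ as the max-min values of
\begin{equation}\label{axial}
\frac{C[u]}{\int\rho\,u'^2dz},\qquad u=u(z).
\end{equation}
The trial function $u=z^2$ gives the sum rule of Menotti and Stringari \cite{ms}.

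Let $\Pi$ be the orthogonal projection onto functions of $z$. It is given by $(\Pi u)'=\overline{u_z}\equiv\rho^{-1}\int nu_z\,d^2r$, and the $\nu_j^{-2}$ are the eigenvalues of $\Pi T^{-1}\Pi$. We need to show that the remainder $(1-\Pi)u$ is costly at every density.

Let $u$ be smooth and compactly supported. We have $\partial_i\cL u=\cL u_i+W_{ik}u_k$. Integration by parts gives
\begin{align*}
\int n\,\cL u_i\,\cL u_i&=\int n\,(u_{ikl}u_{ikl}+W_{ik}u_{il}u_{kl}),\\
2\int n\,(\cL u_i)W_{ik}u_k&=\int n\,[2W_{ik}u_{il}u_{kl}+(\cL W_{ik})u_iu_k].
\end{align*}
Adding $\int nW_{il}W_{lk}u_iu_k$ and using (\ref{dW}), we obtain
\begin{equation}\label{id}
q[u]=\int n\Big[V_{ik}u_iu_k+\frac14u_{ikl}u_{ikl}+\frac34W_{ik}u_{il}u_{kl}\Big]+I,
\end{equation}
where $I=\int n[c^2(\cL u)^2+f_{ik}u_iu_k]$. For equation (\ref{gp}),
\begin{align}
I&=g\int\Big[\tfrac12(n^2)_{ik}u_iu_k+(n^2)_iu_i\nabla^2u+n^2(\nabla^2u)^2\Big]\nonumber\\
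&=\frac g2\int n^2\big[u_{ik}u_{ik}+(\nabla^2u)^2\big].
\end{align}
For equation (\ref{eff}), $\partial_zf=-c^2W'$ gives $I=\int\rho c^2u''^2$.

Equation (\ref{id}) is the second variation of the energy under a displacement of the fluid, an idea familiar from optimal transport \cite{mccann}. Since $W$ is convex, every term in it is nonnegative. In particular $T\ge1$. For $h=\cL u$ this yields
\begin{equation}\label{gap}
\int nh^2=\int n\nabla u\cdot\nabla h\le2\|u\|\,Q[h]^{1/2}\le2Q[h].
\end{equation}
Inequalities derived in this way extend to the whole form domain. The reason is that all powers of a Schr\"odinger operator whose potential is smooth and bounded below are essentially self-adjoint on smooth compactly supported functions \cite{chernoff}, and $\varphi\cL\varphi^{-1}$ is such an operator.

In three dimensions we keep from (\ref{id}) only the trap term and the terms containing $u_{13}$, $u_{23}$ or their gradients in $I$ and in $u_{ikl}u_{ikl}$. This gives
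\begin{equation}
q[u]\ge\lambda^{-2}\int n|\nabla_\perp u|^2+Q[u_{13}]+Q[u_{23}].
\end{equation}
By axial symmetry $u_{13}$ vanishes at $x_1=0$, and $u_{23}$ vanishes at $x_2=0$. Hence (\ref{hardy}) applies, with $V_i/W_i=r/(\lambda^2W_r)$, and
\begin{equation}\label{shear}
q[u]\ge\lambda^{-2}\int n\Big[|\nabla_\perp u|^2+\frac r{W_r}(\partial_ru_z)^2\Big].
\end{equation}

We now use a variance bound from probability theory \cite{cacoullos}. For a probability density $w$ on an interval and a function $\theta$ with $\theta'>0$,
\begin{equation}\label{var}
{\rm Var}_w(\xi)\le\int K\,\frac{\xi'^2}{\theta'},\qquad K(t)=\int_t^\infty(\theta-\langle\theta\rangle)\,w .
\end{equation}
It follows by averaging $[\xi(t_2)-\xi(t_1)]^2\le[\theta(t_2)-\theta(t_1)]\int_{t_1}^{t_2}\xi'^2/\theta'$ over both points.

At fixed $z$ take $w=2\pi rn/\rho$ and $\theta=rW_r$. From $\partial_r(r^2n)=(2-\theta)rn$ we find $\langle\theta\rangle=2$ and $K=rw$. Convexity of $W$ gives $\theta'\ge W_r$. Therefore
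\begin{equation}
\int n(u_z-\overline{u_z})^2d^2r\le\int n\,\frac r{W_r}(\partial_ru_z)^2d^2r .
\end{equation}
The weight on the right is the one that appears in (\ref{shear}), so the unknown radial profile drops out:
\begin{equation}\label{key}
\|(1-\Pi)u\|^2=\int n\big[|\nabla_\perp u|^2+(u_z-\overline{u_z})^2\big]\le\lambda^2q[u].
\end{equation}

Let $A\ge0$ be a compact operator, with eigenvalues $e_j(A)$ in decreasing order. For any orthogonal projection $\Pi$,
\begin{equation}\label{weyl}
0\le e_j(A)-e_j(\Pi A\Pi)\le\|(1-\Pi)A(1-\Pi)\| .
\end{equation}
This is Weyl's inequality for $A=A^{1/2}\Pi A^{1/2}+A^{1/2}(1-\Pi)A^{1/2}$, since the two terms have the same nonzero eigenvalues as $\Pi A\Pi$ and $(1-\Pi)A(1-\Pi)$. For $A=T^{-1}$ the right side is $\|(1-\Pi)T^{-1/2}\|^2$, which is at most $\lambda^2$ by (\ref{key}). This proves (\ref{R1}).

\section{Theoretical analysis of collective excitations}\label{s4}

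The LDA chemical potential is $M=b/\lambda$, where $b$ is fixed by
\begin{equation}\label{b}
\chi=\int P'(b-\zeta^2/2)\,d\zeta .
\end{equation}
Every sequence of parameters has a subsequence along which $M$ is bounded or tends to infinity. We treat the two cases in turn.

\subsection{Excitations in the low density domain}\label{s41}

Let $\lambda\to0$ with $M$ bounded. This is the weak coupling regime of \cite{benabdallah}, and standard arguments suffice. By (\ref{b}), $\Gamma=2aN/\lambda$ is bounded, and we may assume that it converges.

Rescale $r$ by $\sqrt\lambda$ and normalize $\varphi$ to unity. Then $\varphi$ minimizes $\langle\varphi,H_\lambda\varphi\rangle+\pi\Gamma\int\varphi^4$. Here $H_\lambda=\lambda^{-1}(H_\perp-1)+H_z$, and $H_\perp$, $H_z$ are oscillators of unit frequency. A product trial state bounds the minimum by the cubic 1D-GP energy with coupling $\Gamma$.

We have $H_\lambda\ge H_1$, and the form domain of $H_1$ embeds compactly in $L^2\cap L^4$. Hence a subsequence of the $\varphi$ converges in that space. The limit lies in the radial ground state. By lower semicontinuity, its axial factor is the unique 1D-GP minimizer. The energy and $\int\varphi^4$ converge, and so does $\mu$.

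The operators $L_-=\frac12\varphi\cL\varphi^{-1}$ and $L_+=2\varphi B\varphi^{-1}$ equal $H_\lambda+U_\pm$, with $U_\pm=2\pi\Gamma(2\pm1)\varphi^2-\mu$. Put $S=H_\lambda^{-1/2}$ and
\begin{equation}
X_\pm=(L_\pm+|\varphi\rangle\langle\varphi|)^{-1}=S\big[1+S(U_\pm+|\varphi\rangle\langle\varphi|)S\big]^{-1}S .
\end{equation}
The operator $S$ converges in norm to $H_z^{-1/2}$ times the projection on the radial ground state. Since $\varphi^2$ converges in $L^2$, Sobolev's inequality shows that the bracket converges in norm. Its limit is invertible, because the 1D operators $L_\pm+|\varphi\rangle\langle\varphi|$ are strictly positive. Thus $X_\pm$ converges in norm.

The inverses of $L_\pm$ compressed to the complement of $\varphi$ are $R_\pm=X_\pm-X_\pm|\varphi\rangle\langle\varphi|X_\pm/\langle\varphi,X_\pm\varphi\rangle$. The $\omega_j^{-2}$ are the eigenvalues of $R_-^{1/2}R_+R_-^{1/2}$. They therefore converge, uniformly in $j$, to those of the cubic 1D-GP equation.

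For equation (\ref{eff}) the energy bounds $\varphi$ in $H^1(\mathbb R)$, and hence pointwise. Then $a\rho=O(\lambda)$, and both $\mu_\perp$ and $c^2$ equal $\Gamma\varphi^2[1+O(\lambda)]$. The same argument gives the same limit.

\subsection{The hydrodynamic limit in the high density domain}\label{s42}

The hydrodynamic frequencies are the positive $\Omega$ for which
\begin{equation}\label{hydro}
-\frac d{d\zeta}\Big[P'(b-\zeta^2/2)\frac{du}{d\zeta}\Big]=\Omega^2P''(b-\zeta^2/2)\,u,\qquad\zeta^2<2b,
\end{equation}
has a solution with zero flux at the ends. Let $M\to\infty$, with no restriction on $b$ or on $\lambda\le1$. We show that $\sup_j|\nu_j^{-2}-\Omega_j^{-2}|\to0$. The proof also applies to equation (\ref{eff}), for which $\nu_j$ is the Bogoliubov frequency itself.

Put $y=z/\sqrt M$ and $p_b(s)=P(bs)/[bP'(b)]$. By (\ref{doubling}) the convex functions $p_b'$ are locally bounded, and bounded away from zero at each $s>0$. Along a subsequence they converge locally uniformly to a convex function $p'$, and $p_b''\to p''$ almost everywhere with local bounds. Define
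\begin{equation}
\hat F[u]=\frac{aF[Mu]}{M^{3/2}P'(b)},\qquad\hat\rho=\frac{a\rho}{P'(b)} .
\end{equation}
Let $\hat G$ and $\hat C$ be the corresponding responses. This rescaling leaves the quotient (\ref{axial}) unchanged. For bounded Lipschitz $u(y)$, equation (\ref{lda}) gives
\begin{equation}\label{Flim}
\hat F[u]=\int p_b(u-y^2/2)\,dy+O(M^{-1/2})\longrightarrow\int p(u-y^2/2)\,dy .
\end{equation}

If convex functions converge pointwise, their derivatives converge wherever the limit is differentiable. Applied to constant $u$, this fact and (\ref{b}) show that $\mu/M\to1$. Applied to $\hat F[\mu/M+tu]$, it shows that $\hat\rho\to p'(1-y^2/2)$ weakly. Since $\hat\rho$ is log-concave, the convergence is locally uniform for $|y|<\sqrt2$.

For $u\ge0$ the first derivative in $t$ is itself convex, by (\ref{F3}). We may therefore differentiate the limit a second time:
\begin{equation}\label{Glim}
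\hat G[u]\longrightarrow\int p''(1-y^2/2)\,u^2\,dy .
\end{equation}
Because $\hat G[u+\alpha]$ is quadratic in the constant $\alpha$, the condition $u\ge0$ can be dropped. By (\ref{sup}), the convergence extends to continuous functions that are constant on each side of a fixed interval, and it is uniform on sets of them that are compact in the supremum norm. By (\ref{C}) the same holds for $\hat C$.

It remains to exclude low frequency modes at the ends of the cloud, where the LDA fails. Suppose that $u(z)=0$ for $|z|\le z_0$, and put $\sigma=\min(|z|/z_0,1)$. For $\int nh=0$, equation (\ref{gap}) gives
\[
Q[\sigma h]^{1/2}\le Q[h]^{1/2}+\frac1{2z_0}\Big(\int nh^2\Big)^{1/2}\le(1+z_0^{-1})\,Q[h]^{1/2}.
\]
The function $\sigma h$ vanishes at $z=0$, and $uh=u\sigma h$. The Cauchy-Schwarz inequality and (\ref{hardy}) therefore give
\[
C[u]\le(1+z_0^{-1})^2\int n\,\frac{W_z}z\,u^2=(1+z_0^{-1})^2\int\Big|\frac{\rho'}z\Big|\,u^2dz .
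\]
Put $\kappa=-\rho'(z_0)/\rho(z_0)$. Log-concavity gives $|\rho'|\ge\kappa\rho$ for $|z|\ge z_0$. Integrating by parts,
\[
\int|\rho'|u^2\le2\int\rho|uu'|\le2\Big(\kappa^{-1}\int|\rho'|u^2\Big)^{1/2}\Big(\int\rho u'^2\Big)^{1/2},
\]
and so
\begin{equation}\label{tail}
C[u]\le(1+z_0^{-1})^2\,\frac4{\kappa z_0}\int\rho u'^2dz .
\end{equation}

Fix $0<\delta\le1/10$. Take $y_0^2=2(1-\delta)$, $y_1^2=2(1-2\delta)$ and $z_0=\sqrt M\,y_0$. Then $\hat\rho(y_1)/\hat\rho(y_0)\to p'(2\delta)/p'(\delta)\ge2$. By log-concavity,
\[
\liminf\kappa z_0\ge\frac{y_0\ln2}{y_0-y_1}\ge\frac{y_1^2\ln2}\delta>\frac1\delta .
\]
The coefficient in (\ref{tail}) is thus eventually less than $5\delta$.

The same bound holds for the hydrodynamic problem with $p_b$ or $p$. There $C[u]\le\int|\rho'/z|u^2$ holds directly, and $sp''(s)\ge p'(s)$ gives $|\rho'|\ge\kappa\rho$ beyond $z_0$ with $\kappa z_0=y_0^2/\delta$.

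We now apply (\ref{weyl}) to the projection that sets $u'=0$ for $|y|>y_0$. It changes each eigenvalue of each problem by at most $5\delta$. In the projected problems, the functions with $u(0)=0$ and $\int u'^2dy\le1$ form a compact set in the supremum norm. Also $\hat\rho$ converges uniformly to a positive limit on $[-y_0,y_0]$. By (\ref{Glim}), the projected quotients (\ref{axial}) converge uniformly to the hydrodynamic quotient with $p$. The projected hydrodynamic quotients with $p_b$ have the same limit. Hence
\[
\limsup\,\sup_j|\nu_j^{-2}-\Omega_j^{-2}|\le10\delta .
\]
Here $\delta$ is arbitrary, and every sequence with $M\to\infty$ has a subsequence of the kind considered. The convergence is therefore uniform in $\chi$ and $\lambda$. Together with (\ref{R1}), this proves (\ref{R2}).

We can now supply the property left open in Sec.~\ref{s2}. Take the 3D equation with $b$ fixed and $\lambda\to0$. The profile $P'(b-\zeta^2/2)$ is then a limit of log-concave functions. Thus $\zeta^2(\ln P')''\le(\ln P')'$ at $s=b-\zeta^2/2$. Since $b$ is arbitrary, we may let $\zeta\to\infty$ at fixed $s$, which gives $(\ln P')''\le0$.

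\subsection{The junction between the two domains}\label{s43}

Suppose that (\ref{R3}) failed along a sequence with $\lambda\to0$. A subsequence would fall under Sec.~\ref{s41} or Sec.~\ref{s42}. In either case the spectra of (\ref{gp}) and (\ref{eff}) approach each other uniformly in $j$, which is a contradiction. This proves (\ref{R3}).

We next show that every positive frequency of (\ref{eff}) is simple, by a sign argument of the kind used by Leighton and Nehari \cite{leighton}. With $v=-u$, equations (\ref{bdg}) become
\begin{equation}
(\rho v')'=\omega\rho h,\qquad(\rho h')'=4\rho(c^2h+\omega v).
\end{equation}
All coefficients are nonnegative. If $h,h',v,v'$ are nonnegative at $z=0$ and not all zero, then $h$ eventually grows at least as fast as $\int^z dz/\rho$ and is not normalizable.

An even mode must therefore have $h(0)v(0)<0$, and an odd mode $h'(0)v'(0)<0$. Two independent modes of the same parity and frequency would have a combination violating this. If an even mode $(h_e,v_e)$ and an odd mode $(h_o,v_o)$ had the same frequency, then
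\[
\rho\,[h_eh_o'-h_oh_e'+4(v_ev_o'-v_ov_e')]
\]
would be constant and integrable, and hence zero. At the origin it equals $\rho\,(h_eh_o'+4v_ev_o')$, and these two terms are nonzero and of equal sign. So there is no degeneracy.

Since $L_+>0$, the implicit function theorem makes the ground state, and hence $L_\pm$, analytic in $N$. Simple isolated eigenvalues of an analytic family are analytic \cite{kato}. Thus \emph{every frequency of (\ref{eff}) is real-analytic in $N$ on $(0,\infty)$, for every $\lambda$}.

This carries over to the low-lying 3D modes. Each limit problem of Sec.~\ref{s41} has a simple spectrum by the argument just given. So does each limit problem of Sec.~\ref{s42}, being a Sturm-Liouville problem with separated boundary conditions. The subsequence argument then shows that, for each $j$ and all sufficiently small $\lambda$, $\omega_j$ is simple for all $N$. It is therefore analytic in $N$.

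\section{Results and discussion}\label{s5}

For $\omega_j<\omega_\perp$, equation (\ref{R1}) can be written as
\begin{equation}
1\le\nu_j/\omega_j\le(1-\omega_j^2/\omega_\perp^2)^{-1/2}.
\end{equation}
For a mode with $\omega_j\le2\omega_z$ the error is at most $2\%$ in the trap of \cite{yhb}, where $\lambda=8.9/91$. It is about $2\times10^{-4}$ at most for $\lambda=0.01$. These figures hold for every atom number and include the quantum pressure.

The power of $\lambda$ in (\ref{R1}) cannot be improved uniformly in $j$. In the ideal gas limit $\nu_j=j$, while the axisymmetric frequencies are the sums of multiples of $1$ and $2/\lambda$. For integer $1/\lambda$ and $j=6/\lambda$ this gives $\omega_j=4/\lambda$, and the difference in (\ref{R1}) is $5\lambda^2/144$.

Convexity of $P'$ gives a sharp bound on the whole hydrodynamic spectrum:
\begin{equation}
\Omega_j^2(\chi)\le j(j+1)/2\qquad\text{for all $j$ and $\chi$}.
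\end{equation}
To see this, write $P'(b-\zeta^2/2)$ as a positive superposition of parabolas $(b'-\zeta^2/2)_+$. For a polynomial $u$ of degree at most $j$, expansion in Legendre polynomials gives
\[
\int(b'-\zeta^2/2)_+u'^2\,d\zeta\le\tfrac12j(j+1)\int_{\zeta^2<2b'}u^2\,d\zeta .
\]
Superposing these inequalities and using the min-max principle proves the bound.

For small $\chi$, equation (\ref{b}) gives $b\simeq(3\chi)^{2/3}/2$, and (\ref{hydro}) is a perturbed Legendre equation in $t=\zeta/\sqrt{2b}$. We treat it to first order, as in \cite{flc}. With $J=j(j+1)$, the shift of $\Omega_j^2$ is $\frac12\beta b\,\langle3t^2-1-J(1-t^2)\rangle$. The average is over the square of the $j$th Legendre polynomial, for which $\langle t^2\rangle=(2J-1)/(4J-3)$. Hence, for each fixed $j$,
\begin{equation}\label{small}
\Omega_j^2=\frac{j(j+1)}2-\frac\beta2\,\frac{(j-1)j(j+1)(j+2)}{(2j-1)(2j+3)}\,(3\chi)^{2/3}+O(\chi^{4/3}).
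\end{equation}
By (\ref{R2}), this is the expansion of $\lim_{\lambda\to0}\omega_j^2$ for the 3D equation, with $\beta=\frac32\ln\frac43\approx0.4315$. The MD equation has $\beta=1/2$. It overestimates the leading shift of every mode $j\ge2$ by the same factor, $1/[3\ln(4/3)]\approx1.159$. Thus (\ref{R3}) does not hold with the MD function in place of the exact one.

For large $\chi$ both equations of state give $p'(s)=s^2$, and so $\Omega_j^2\to j(j+3)/4$, the values of \cite{stringari}. At fixed $\lambda$, Sec.~\ref{s42} then yields
\begin{equation}\label{large}
\limsup_{\chi\to\infty}\ \sup_j\big|\omega_j^{-2}-(\omega_j^{\rm MD})^{-2}\big|\le\lambda^2 .
\end{equation}

The MD breathing mode can also be bounded at every finite $N$. Let $\mathcal P=P(s)/(a\lambda)$ be the pressure at $s=\lambda\mu_\perp(\rho(z))$. Then $\rho c^2=\gamma\mathcal P$, where
\[
\gamma=\frac{3(2+s)^2}{2(1+s)(3+s)}\in\big(\tfrac32,2\big].
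\]
Multiplying $BW'=z$ by $\rho$ and integrating gives $\mathcal P+\rho W''/4=\int_z^\infty t\rho(t)\,dt\equiv K$. With $\xi=u'$, equation (\ref{id}) reads
\[
q[u]=\int\big[\rho\xi^2+(\gamma\mathcal P+\tfrac34\rho W'')\xi'^2+\tfrac14\rho\xi''^2\big]dz .
\]
The coefficient of $\xi'^2$ lies strictly between $3K/2$ and $3K$. Modes orthogonal to the dipole mode have $\int\rho\xi=0$. For them, (\ref{var}) with $\theta=z$ gives $\int K\xi'^2\ge\int\rho\xi^2$, with equality for the trial function $\xi=z$. Therefore
\begin{equation}\label{window}
\tfrac52<(\omega_2^{\rm MD})^2<4\qquad\text{for all $N$ and $\lambda$}.
\end{equation}

These results revise the two limitations reported in \cite{yhb}. The sharp fall of the breathing frequency from its TF value at $\log_{10}\chi>3$ is excluded by (\ref{window}). Equation (\ref{large}) shows that the MD equation remains accurate as $\chi\to\infty$ for modes well below $\omega_\perp$. A true kink is excluded by Sec.~\ref{s43}.

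The junction also cannot depend on $a_\perp/a_s$ separately, since the scaled equations contain only $\chi$ and $\lambda$. By (\ref{R2}) and (\ref{small}), the plateau $\omega_j^2=j(j+1)/2$ is approached in the window $\lambda^{3/2}\ll\chi\ll1$. Its width is set by the aspect ratio.

\section{Conclusions}

We have reduced the axisymmetric Bogoliubov spectrum of the 3D-GP equation to a 1D static response problem, with an error of at most $\omega_\perp^{-2}$ in $\omega_j^{-2}$ for all modes and atom numbers. Convexity of the static response then establishes 1D hydrodynamics across the crossover. It also shows that the effective 1D-GP equation with the exact transverse equation of state is asymptotically exact, uniformly in $N$. The MD equation has a smooth spectrum and no critical atom number, but it retains the small systematic error seen in (\ref{small}).

The constant in (\ref{R1}) is explicit, whereas we have not obtained rates for $\eta(M)$ or for the limit (\ref{R3}). We have also not proved that the frequencies decrease monotonically with $N$. All statements concern zero-temperature mean-field theory, so thermal effects and the Tonks-Girardeau regime lie outside their scope.

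\end{document}
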